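\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A Hardy inequality preventing Dirichlet cyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After Chen, Fang and Guo \cite{CFG26} disproved the Brown--Shields conjecture, Malman \cite{Mal26} found a polar Carleson set on which no H\"older continuous cyclic function of the Dirichlet space vanishes identically. We give a simpler proof of his result, in the stronger form of a Hardy inequality. The proof rests on the radial maximal theorem. It needs neither Carleson's formula nor an iteration of estimates.
\end{abstract}

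\maketitle

\subsection{Reduction to a Hardy inequality and comparison with earlier work}

Write $m$ for normalized Lebesgue measure on the unit circle $\T$, and $|B|=m(B)$. The Dirichlet space $\mathcal D$ consists of the analytic functions $h$ on the unit disk $\D$ for which
\[
D(h)=\int_\T\int_0^1|h'(rt)|^2\,2r\,dr\,dm(t)
\]
is finite. Its norm is given by $\|h\|_{\mathcal D}^2=|h(0)|^2+D(h)$. It is contained in the Hardy space $H^2$, and values on $\T$ are understood as radial limits. A function is cyclic if its polynomial multiples are dense in $\mathcal D$.

\begin{prop}\label{P:main}
There is a compact Carleson set $E\subset\T$ of zero logarithmic capacity such that
\begin{equation}\label{E:Hardy}
\int_\T\frac{|h(t)|^2}{\dist(t,E)}\,dm(t)\leq D(h)
\end{equation}
for every $h\in\mathcal D$ for which the left-hand side is finite. In particular, if $h\in C(\T)\cap\mathcal D$ satisfies $|h(t)|\leq C_h\dist(t,E)^{1/2}$ on $\T$ for some constant $C_h$, then
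\begin{equation}\label{E:Point}
|h(0)|^2\leq 2D(h).
\end{equation}
\end{prop}

The second assertion, with an unspecified numerical constant in place of $2$, is the main result of \cite{Mal26}. It follows at once from the first: the integral in \eqref{E:Hardy} is at most $C_h^2$, hence finite, and we have $|h(0)|^2\leq\int_\T|h|^2\,dm$ and $\dist(t,E)\leq2$. The consequence for cyclicity is deduced as in \cite{Mal26}.

\begin{cor}\label{C:main}
If an outer function $f\in\mathcal D$ is H\"older continuous on $\T$ with some exponent $\alpha>0$ and vanishes on $E$, then $f$ is not cyclic.
\end{cor}

\begin{proof}
Fix an integer $k\geq 1/(2\alpha)$. As $f$ is bounded, $f^k\in\mathcal D$. For every polynomial $p$, the function $h=pf^k$ satisfies \eqref{E:Point}, and so
\[
1\leq|1-h(0)|+\sqrt{2D(h)}\leq\sqrt3\,\|1-h\|_{\mathcal D}.
\]
Thus $f^k$ is not cyclic. Richter and Sundberg \cite[Theorem 4.3]{RS92} proved that if $f$ is outer and $f,f^k\in\mathcal D$, then the polynomial multiples of $f$ and those of $f^k$ have the same closure. So $f$ is not cyclic either.
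\end{proof}

Every Carleson set is the zero set of an outer function that is smooth on $\overline\D$ \cite{TW70}. Corollary~\ref{C:main} therefore refutes the conjecture of Brown and Shields \cite[Question 12]{BS84} that an outer function in $\mathcal D$ with a polar boundary zero set is cyclic. The first counterexample is due to Chen, Fang and Guo \cite{CFG26}.

The proof in \cite{Mal26} compares sums of averages of $|h|^2$ over consecutive generations of a Cantor set, iterates the comparison, and passes to a limit. It then returns to $D(h)$ through Carleson's formula and the theorem that removing an inner factor decreases the Dirichlet integral. We use none of these steps. We divide $h$ by the outer function of modulus $\dist(\cdot,E)^{1/2}$, move a short way along each radius, and absorb one term. No theory of the Dirichlet space enters the proof of Proposition~\ref{P:main}.

Several ingredients are borrowed. Our set is a dyadic version of the one in \cite{Mal26}, which in turn goes back to \cite[Section 11.3]{CFG26}. In particular, the idea of shrinking an arc by a large factor and then cutting it into exponentially many pieces is taken from there. Outer functions whose modulus is a power of the distance to a set go back to Carleson \cite{Car52}. The averages in \eqref{E:Local} below are those whose boundedness \emph{from above} is Kotochigov's condition in interpolation theory; see \cite{Dyn79} and \cite[Section 3]{EKM26}. Absorption is a customary device in proofs of Hardy inequalities.

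\subsection{The core of the argument}

\subsubsection{Two facts about $H^2$.}

The Hardy--Littlewood maximal theorem \cite[Theorem 1.9]{Dur70} provides a numerical constant $M$ such that
\[
\|g^*\|_2\leq M\|g\|_2\quad\text{for } g\in H^2,\qquad\text{where } g^*(t)=\sup_{0\le r<1}|g(rt)|
\]
and $\|\cdot\|_2$ is the norm of $L^2(m)$. Smirnov's theorem \cite[Theorem 2.11]{Dur70} says that if $h\in H^2$, $\varphi$ is outer, and $h/\varphi$ has boundary values in $L^2(m)$, then $h/\varphi\in H^2$.

For the rest of the note, fix a positive integer $A$ so large that $4\cdot2^{-A/400}\leq(2M)^{-2}$.

\subsubsection{The estimate.}

Given a nonempty compact set $E\subset\T$, let $\delta(t)$ be the distance from $t\in\T$ to $E$ along the circle, normalized so that $\T$ has length $1$. Thus $\delta\leq1/2$ and $4\delta(t)\leq\dist(t,E)\leq2\pi\delta(t)$.

\begin{prop}\label{P:estimate}
Suppose that $\log\delta\in L^1(m)$ and that, for each integer $k\geq0$, every point of $E$ lies in an arc $I$ of length $|I|=2^{-k}$ with
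\begin{equation}\label{E:Local}
\frac1{|I|}\int_I\log_2\frac{|I|}{\delta}\,dm\geq A.
\end{equation}
Then \eqref{E:Hardy} holds for every $h\in\mathcal D$ for which its left-hand side is finite.
\end{prop}

\begin{proof}
Let $\varphi$ be an outer function with $|\varphi|^2=\delta$ almost everywhere on $\T$, and put $z_t=(1-\delta(t))t$. We claim that
\begin{equation}\label{E:Drop}
|\varphi(z_t)|\leq\frac{\delta(t)^{1/2}}{2M},\qquad t\in\T\setminus E.
\end{equation}

Assume this for a moment. By Smirnov's theorem, $g=h/\varphi$ lies in $H^2$. For almost every $t$, \eqref{E:Drop} and the Cauchy--Schwarz inequality give
\[
|h(t)|\leq|\varphi(z_t)g(z_t)|+\int_{1-\delta(t)}^1|h'(rt)|\,dr
\leq\delta(t)^{1/2}\bigg[\frac{g^*(t)}{2M}+\Big(\int_{1/2}^1|h'(rt)|^2\,dr\Big)^{1/2}\bigg].
\]
Divide by $\delta(t)^{1/2}$ and take norms in $L^2(m)$. Since $2r\geq1$ for $r\geq1/2$, the maximal theorem yields
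\[
\|g\|_2\leq\tfrac12\|g\|_2+D(h)^{1/2}.
\]
As $\|g\|_2$ is finite,\footnote{This finiteness is all that we need from the distance estimate on $h$, which is why $C_h$ is absent from \eqref{E:Point}.} we conclude that $\int_\T|h|^2\delta^{-1}\,dm=\|g\|_2^2\leq4D(h)$. This implies \eqref{E:Hardy}.

To prove \eqref{E:Drop}, write $z=z_t$ and $\rho=\delta(t)=1-|z|$. For $s\in\T$ we have $|s-z|\geq\rho$, and hence
\[
\delta(s)\leq\rho+\tfrac14|s-t|\leq\rho+\tfrac14(\rho+|s-z|)\leq2|s-z|.
\]
So the function $u(s)=\log_2\big(2|s-z|/\delta(s)\big)$ is non-negative. We integrate it against the Poisson kernel $P_z(s)=(1-|z|^2)/|s-z|^2$. On $\T$, the function $\log_2|s-z|$ agrees with the harmonic function $\log_2|1-\bar zs|$, and so
\[
\int_\T uP_z\,dm=\log_2\frac{2(1-|z|^2)}{|\varphi(z)|^2}\leq\log_2\frac{4\rho}{|\varphi(z)|^2}.
\]
Now take an arc $I$ as in \eqref{E:Local} that contains a point of $E$ nearest to $t$ and has $\rho\leq|I|<2\rho$. For $s\in I$ we have $|s-z|\leq\rho+2\pi(\rho+|I|)\leq20\rho$, so that $P_z(s)\geq1/(400|I|)$. Also $2|s-z|\geq2\rho>|I|$. Since $u\geq0$, it follows that
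\[
\int_\T uP_z\,dm\geq\frac1{400|I|}\int_Iu\,dm\geq\frac1{400|I|}\int_I\log_2\frac{|I|}{\delta}\,dm\geq\frac A{400}.
\]
The last two displays give $|\varphi(z)|^2\leq4\cdot2^{-A/400}\rho\leq(2M)^{-2}\rho$, which is \eqref{E:Drop}.
\end{proof}

\subsection{Building the set $E$}

\subsubsection{Carleson sets and polar sets.}

A compact set $E\subset\T$ is a \emph{Carleson set} if $|E|=0$ and $\sum_G|G|\log(e/|G|)<\infty$, where $G$ runs over the complementary arcs. Both conditions hold if $\log\delta\in L^1(m)$, because $\delta=0$ on $E$ and $\delta\leq|G|$ on $G$. The set is \emph{polar}, that is, of zero logarithmic capacity, if every probability measure on it has infinite logarithmic energy.

\subsubsection{Proof of Proposition~\ref{P:main}.}

It suffices to find a polar set that satisfies the hypotheses of Proposition~\ref{P:estimate}. Split the positive integers into consecutive blocks $Z_1,F_1,Z_2,F_2,\dots$, and put $F_0=\{0\}$. The sizes of the blocks are defined recursively by
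\[
\#Z_n=q_n=4^{\max F_{n-1}},\qquad \#F_n=A2^{q_n}.
\]
Our set will consist of the points $e^{2\pi ix}$ for which $x$ has a binary expansion of the form
\[
x=0.\underbrace{0\cdots0}_{Z_1}\underbrace{*\cdots*}_{F_1}\underbrace{0\cdots0}_{Z_2}\underbrace{*\cdots*}_{F_2}\cdots,
\]
where the starred digits are arbitrary. More precisely, start with $E_0=\T$, viewed as the interval $0\leq x\leq1$. To obtain $E_k$, bisect each arc of $E_{k-1}$ into two closed arcs. Keep both halves if $k$ lies in some $F_n$, and only the left half if $k$ lies in some $Z_n$. Set $E=\bigcap_kE_k$.

The arcs of $E_k$ have length $2^{-k}$ and their left endpoints lie in $E$. Hence $\delta\leq2^{-k}$ on $E_k$. Put $b_0=1$ and $b_n=2^{-(q_1+\dots+q_n)}\leq2^{-n}$. The measure $|E_k|$ is halved at each step in $Z_n$, and equals $b_n$ for $k\in F_n$. Therefore
\begin{equation}\label{E:Sums}
\sum_{k\in Z_n}|E_k|\leq b_{n-1},\qquad\sum_{k\in F_n}|E_k|=A2^{q_n}b_n=Ab_{n-1}.
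\end{equation}

\emph{The function $\log\delta$ is integrable.} The set $\{\delta\leq2^{-k}\}$ is covered by the concentric triples of the arcs of $E_k$. By \eqref{E:Sums},
\[
\int_\T\log_2\frac1\delta\,dm\leq\sum_{k\geq0}\big|\{\delta\leq2^{-k}\}\big|\leq3\sum_{k\geq0}|E_k|<\infty.
\]

\emph{Every arc $I$ of $E_k$ satisfies \eqref{E:Local}.} Since $\delta\leq2^{-j}$ on $E_j$, we have $\log_2(|I|/\delta)\geq\sum_{j>k}1_{E_j}$ on $I$. All arcs of $E_k$ are treated alike, so $|I\cap E_j|/|I|=|E_j|/|E_k|$ for $j>k$. Choose $n\geq1$ with $k\in F_{n-1}\cup Z_n$. Then $|E_k|\leq b_{n-1}$ and the block $F_n$ comes after $k$, so \eqref{E:Sums} gives
\[
\frac1{|I|}\int_I\log_2\frac{|I|}\delta\,dm\geq\sum_{j\in F_n}\frac{|E_j|}{|E_k|}\geq A.
\]

\emph{The set $E$ is polar.} For $k=\max Z_n$, the set $E_k$ consists of at most $2^{\max F_{n-1}}=\sqrt{q_n}$ disjoint arcs $I$, each of length at most $2^{-q_n}$. If $\mu$ is a probability measure on $E$, then positivity of the kernel and the Cauchy--Schwarz inequality give
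\[
\iint\log_2\frac{2\pi}{|s-t|}\,d\mu(s)\,d\mu(t)\geq q_n\sum_I\mu(I)^2\geq\sqrt{q_n}.
\]
Since $q_n\to\infty$, the energy of $\mu$ is infinite. This proves Proposition~\ref{P:main}. \qed

\begin{thebibliography}{EKM26}

\bibitem[BS84]{BS84}
L. Brown and A. L. Shields, Cyclic vectors in the Dirichlet space, \emph{Trans. Amer. Math. Soc.} \textbf{285} (1984), 269--304.

\bibitem[Car52]{Car52}
L. Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} \textbf{87} (1952), 325--345.

\bibitem[CFG26]{CFG26}
B. Chen, X. Fang and F. Guo, The Brown--Shields conjecture: Two approximation theorems and a counterexample, arXiv:2611.16997 (2026).

\bibitem[Dur70]{Dur70}
P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem[Dyn79]{Dyn79}
E. M. Dyn'kin, Free interpolation sets for H\"older classes, \emph{Mat. Sb. (N.S.)} \textbf{109(151)} (1979), 107--128.

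\bibitem[EKM26]{EKM26}
O. El-Fallah, K. Kellay and H. Mahzouli, The local Dirichlet integral and applications, arXiv:2601.04987 (2026).

\bibitem[Mal26]{Mal26}
B. Malman, Polar Carleson zero set preventing Dirichlet cyclicity, arXiv:2611.32235 (2026).

\bibitem[RS92]{RS92}
S. Richter and C. Sundberg, Multipliers and invariant subspaces in the Dirichlet space, \emph{J. Operator Theory} \textbf{28} (1992), 167--186.

\bibitem[TW70]{TW70}
B. A. Taylor and D. L. Williams, Ideals in rings of analytic functions with smooth boundary values, \emph{Canad. J. Math.} \textbf{22} (1970), 1266--1283.

\end{thebibliography}
\end{document}
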